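\documentclass[a4paper, 12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern, amsmath, amsthm, amssymb, booktabs, enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\setenumerate[1]{label=\textup{(\alph*)}}

\newcommand\C{\mathbb C}
\newcommand\m{\mathfrak m}
\newcommand\wt{\operatorname{wt}}

\title{Counting divisorial contractions to a $cA_n$-point\\ using the Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

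\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Paemurru's count of the 3-dimensional divisorial contractions to a smooth point or a $cA_n$-point, starting from the classification of Kawakita and Yamamoto. First, we replace each contraction by its valuation. Next, we compare two contractions with the same weights by evaluating on the Jacobian ideal. Finally, we read off the counts. The argument also shows that there are at most two ordinary contractions with weights $(r_1, r_2, a, 1)$ when $a \leq r_1 \leq r_2$.
\end{abstract}

\tableofcontents

\section{Introduction}

To find the Sarkisov links from a Fano 3-fold, one needs to know all the divisorial contractions to each of its points. For smooth points and $cA_n$-points, Kawakita \cite{Kaw01,Kaw02,Kaw03} and Yamamoto \cite{Yam18} proved that these are weighted blowups in suitable analytic coordinates. Both the coordinates and the equation depend on the contraction, so the classification leaves the following to be done.

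\begin{problem} \label{pro:count}
Count the divisorial contractions to a fixed 3-fold $X$ with a fixed centre~$P$, both up to isomorphism over $X$ and up to local analytic equivalence.
\end{problem}

Paemurru \cite[Theorem~6.5]{Pae24a} solved Problem~\ref{pro:count} for smooth points and $cA_n$-points, with the answer in Table~\ref{tab:counts}. See \cite{Pae26} for a recent account. We reprove this result as Theorem~\ref{thm:main}.

\begin{table}[h!]
\centering
\caption{The number of divisorial contractions with centre $P$\label{tab:counts}}
\medskip
\begin{tabular}{lcc}
\toprule
$P$ & over $X$ & up to equivalence\\
\midrule
smooth & uncountable & countably infinite\\
$cA_n$, every discrepancy is $1$ & $n$ & $\lceil n/2 \rceil$\\
$cA_n$, some discrepancy is $\geq 2$ & uncountable & finite\\
\bottomrule
\end{tabular}
\end{table}

The main difficulty is to compare contractions given in unrelated coordinates. In \cite{Pae24a} this is done in three different ways. For ordinary contractions, the equivalence is quoted from \cite[\S4]{Pae24b}, which uses a weighted splitting lemma and the Mather--Yau theorem. For Yamamoto's exceptional family, the equation is reduced to a normal form using weighted versions of finite determinacy and of Arnold's normal form lemma. For the exact number~$n$, the reader is referred to the method of \cite[Theorem~6.4]{Hay99}.

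We start from the same classification and replace all three by one observation. If the germ is $xy = g(z, t)$, then $x$ and $y$ lie in the Jacobian ideal~$J$, which does not depend on the coordinates. This lets us estimate the valuation of one contraction on the coordinates of another. After an explicit symmetry of the equation, the estimates force the two valuations to agree (Propositions~\ref{pro:ordinary} and~\ref{pro:exceptional}). The series $g$ is never changed, so no normal form theory is needed. The same ideal bounds the discrepancy and separates the $\lceil n/2 \rceil$ classes.

We also obtain the number of ordinary contractions with given weights $(r_1, r_2, a, 1)$, see Lemma~\ref{lem:fixed weights}. It is one or two if $a \leq r_1 \leq r_2$, which confirms the finiteness expected in \cite[\S1]{Pae24a}.

Several ingredients are borrowed. Section~\ref{sec:valuations} is standard: compare \cite[Lemma~3.4]{Kaw01}, \cite[Lemma~5.6]{Hay99}, \cite[Corollary~4.4]{Pae24b} and \cite[Proposition~5.1]{Pae24a}, the last of which is credited there to Kawakita. Shears appear in \cite{Kaw02}, where it is also noted that a $cA_1$-point can admit infinitely many contractions. Our uncountable families are essentially those of \cite{Pae24a}, and the difference of squares that ends the proof of Proposition~\ref{pro:exceptional} is adapted from the proof of \cite[Theorem~6.1(3)]{Pae24a}. What is new is the comparison by means of~$J$.

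\section{Preliminaries}

\begin{notation}
Throughout, $X$ is a $\mathbb Q$-Gorenstein complex algebraic 3-fold with terminal singularities and $P \in X$ is a smooth point or a $cA_n$-point, $n \geq 1$. We write $(R, \m)$ for the local ring of the analytic germ $(X^{\mathrm{an}}, P)$.

By \textbf{coordinates} we mean a minimal system of generators of~$\m$. At a $cA_n$-point, coordinates give a presentation $R = \C\{x, y, z, t\}/(f)$, and we call $f = 0$ their \textbf{equation}. To be a $cA_n$-point means that some coordinates have an equation $xy = g(z, t)$ with $g$ of multiplicity $n + 1$. Every equation of this shape then has $g$ of multiplicity $n + 1$, since a general hyperplane section is an $A_n$-singularity.

The \textbf{Jacobian ideal} $J \subseteq R$ is generated by the partial derivatives of~$f$. It is a Fitting ideal of the module of differentials, so it is independent of the coordinates and preserved by all $\C$-algebra automorphisms of~$R$. Terminal 3-fold singularities are isolated, so $\dim_\C R/J$ is finite. For the equation $xy = g(z, t)$ we have
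\[
J = (x, y, g_z, g_t).
\]
For a valuation $v$ on~$R$, we write $v(J)$ for the least value of $v$ on~$J$.
\end{notation}

\begin{definition}
By a \textbf{contraction} we mean a divisorial contraction to $X$ with centre~$P$: a proper birational morphism $\varphi\colon Y \to X$ such that $Y$ is terminal, $-K_Y$ is $\varphi$-ample and the exceptional locus is a prime divisor $E$ with $\varphi(E) = P$. Its \textbf{discrepancy} is the coefficient of $E$ in $K_Y - \varphi^* K_X$, and its \textbf{valuation} is $\operatorname{ord}_E$, considered on~$R$. Two contractions are \textbf{locally analytically equivalent}, or just \textbf{equivalent}, if an automorphism of $(X^{\mathrm{an}}, P)$ lifts to a biholomorphism between neighbourhoods of their exceptional divisors.
\end{definition}

\begin{definition}
Given coordinates with positive integer weights, let $I_k \subseteq R$ be the ideal generated by the monomials of weight at least~$k$. The \textbf{weighted blowup} of the germ is the analytic $\operatorname{Proj}$ of $\bigoplus_{k \geq 0} I_k$, that is, the blowup of $I_k$ for sufficiently divisible~$k$. The \textbf{weight} $\wt f$ of a power series $f$ is the least weight of a monomial occurring in it.
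\end{definition}

We use the classification in the following form. It is also the starting point of \cite{Pae24a}.

\begin{theorem}[{Kawakita, Yamamoto}] \label{thm:classification}
Over $(X^{\mathrm{an}}, P)$, every contraction is a weighted blowup of one of the following types. Type \textup{(0)} is for smooth points and the others are for $cA_n$-points.
\begin{enumerate}[label=\textup{(\arabic*)}, start=0]
\item The weights are $(1, a, b)$ with $a$ and $b$ coprime. The discrepancy is $a + b$.
\item \textup{(Ordinary type.)} The equation is $xy = g(z, t)$ and the weights are $(r_1, r_2, a, 1)$, where $r_1 \leq r_2$, $\gcd(a, r_1) = 1$, $\wt g = r_1 + r_2 = a(n+1)$ and $z^{n+1}$ occurs in~$g$. The discrepancy is~$a$.
\item $n = 1$, the equation is $xy = z^2 + t^3$ and the weights are $(1, 5, 3, 2)$. The discrepancy is~$4$.
\item $n = 2$, the coordinates $(x_1, x_2, z, t)$ have weights $(4, 3, 2, 1)$ and the equation is
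\[
x_1^2 + x_2^2 + 2c x_1 x_2 + 2 x_1 (p_2 + p_3) + 2c x_2 p_3 + z^3 + e = 0,
\]
where $c \in \C \setminus \{\pm 1\}$, $p_j \in \C[z, t]$ is quasihomogeneous of weight~$j$, $t^2$ occurs in~$p_2$, and $e \in \C\{z, t\}$ has weight at least~$6$. The discrepancy is~$3$.
\end{enumerate}
Conversely, every weighted blowup of type \textup{(0)} or \textup{(1)} is a divisorial contraction of the germ.
\end{theorem}

See \cite[Theorem~1.1]{Kaw01}, \cite[Theorem~1.1]{Kaw02}, \cite[Theorem~1.13]{Kaw03}, \cite[Theorem~1.2]{Kaw05} and \cite[\S2]{Yam18}. Type~(3) is \cite[Theorem~2.6]{Yam18}, with a condition on $e$ left out because we do not need it.

\section{From contractions to valuations} \label{sec:valuations}

\begin{lemma} \label{lem:compare}
Let $v$ be the valuation of a contraction, given by weighted coordinates as in Theorem~\ref{thm:classification}.
\begin{enumerate}
\item We have $I_k = \{v \geq k\}$ for all~$k$, and the value of $v$ on each coordinate is its weight.
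\item Let $v'$ be the valuation of a contraction with the same type and weights. If $v' \geq v$ on each of the coordinates of~$v$, then $v' = v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ring $G := \bigoplus I_k/I_{k+1}$ is a polynomial ring in type~(0). Otherwise it is a polynomial ring modulo the least weight part $f_0$ of the equation. In each type, $f_0$ has degree one in the first variable, with coprime non-zero coefficients. So $G$ is a domain in which no variable is zero. Let $u$ be a coordinate of weight~$1$. On the chart of~$u$, the divisor $E = \operatorname{Proj} G$ is cut out by~$u$, and an element of $I_k \setminus I_{k+1}$ is $u^k$ times a function that is not identically zero on~$E$.

(b) By assumption, $I_k \subseteq \{v' \geq k\}$. The Hilbert function of $G$ depends only on the weights and on $\wt f_0$. So by~(a), the two ideals have the same finite colength, and they are equal.
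\end{proof}

\begin{lemma} \label{lem:dictionary}
\begin{enumerate}
\item Two contractions are isomorphic over $X$ if and only if their valuations are equal. They are equivalent if and only if their valuations differ by an automorphism of~$R$.
\item A weighted blowup that is a divisorial contraction of the germ $(X^{\mathrm{an}}, P)$ extends to a contraction $Y \to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The discrepancy is positive, so $-E$ is $\mathbb Q$-Cartier and $\varphi$-ample. Hence $Y = \operatorname{Proj} \bigoplus \varphi_* \mathcal O_Y(-kE)$, both algebraically and analytically, and this algebra is determined by the valuation. This gives both `if' statements. The converses are clear.

(b) The morphism is the blowup of some $I_k \supseteq \m^k$. Since $R/\m^k = \mathcal O_{X, P}/\m_P^k$, the ideal $I_k$ comes from an algebraic ideal sheaf with cosupport~$P$. Let $Y$ be the blowup of this sheaf. The conditions defining a contraction can be checked on the analytification.
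\end{proof}

From now on, we identify a contraction with its valuation. If $v$ is a contraction and $\sigma$ is an automorphism of~$R$, then by Lemma~\ref{lem:dictionary}, $v \circ \sigma^{-1}$ is a contraction equivalent to~$v$. It has the same equation and weights, and its coordinates are the images under $\sigma$ of those of~$v$.

\section{Contractions with equal weights}

\begin{construction} \label{con:moves}
Let the coordinates $(x, y, z, t)$ have equation $xy = g(z, t)$. Define $\delta \in \C\{w, z, t\}$ by $g(z + w, t) - g(z, t) = w\,\delta(w, z, t)$. Consider
\begin{itemize}
\item the \textbf{swap} $(y, x, z, t)$,
\item the \textbf{scalings} $(\lambda x, \lambda^{-1} y, z, t)$, where $\lambda \in \C^*$, and
\item the \textbf{shears} $\bigl(x,\ y + \alpha\,\delta(\alpha x, z, t),\ z + \alpha x,\ t\bigr)$, where $\alpha \in R$.
\end{itemize}
Each of these tuples satisfies the same equation and generates~$\m$. For the shears, the latter holds because $\delta$ has no constant term. So each tuple is the image of $(x, y, z, t)$ under a surjective endomorphism of~$R$, which is an automorphism because $R$ is Noetherian.
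\end{construction}

When we apply one of these automorphisms to a contraction~$v$ in the next two proofs, we keep the names $v, x, y, z, t$ for the result.

\begin{proposition} \label{pro:ordinary}
Let $v$ and $v'$ be contractions of type \textup{(1)} with the same weights $(r_1, r_2, a, 1)$. Then:
\begin{enumerate}
\item $v'(J) = r_1$ and $an \leq \dim_\C R/J$.
\item $v'$ is obtained from $v$ by swaps and shears. If $a \leq r_1$, then swaps suffice.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $xy = g(z, t)$ and $x'y' = g'(z', t')$ be the equations for $v$ and~$v'$. A monomial in $z$ and $t$ of weight at least $ak$ lies in $(z, t^a)^k$. Therefore
\begin{equation} \label{equ:shape}
g \in u_1 z^{n+1} + t^a (z, t^a)^n, \qquad
g_z \in u_2 z^n + t^a (z, t^a)^{n-1}, \qquad
g_t \in (z, t^a)^n
\end{equation}
for some units $u_1$ and~$u_2$, and likewise for~$g'$. Put $I := \{v' \geq a\}$. We have $r_1 \leq a(n+1)/2 \leq an$ and $r_2 \geq a(n+1)/2 \geq a$. So computing $J$ in the primed coordinates gives
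\[
v'(J) = r_1, \qquad J \subseteq (x', y', z', t'^{\,an}) \subseteq (x', y', z', t'^{\,a}) \subseteq (x') + I.
\]
In particular, $J$ maps to zero in
\[
A := R/(x', y', z', t'^{\,an}) = \C[t']/(t'^{\,an}).
\]
This proves~(a). We prove (b) in three steps.

First, we show that $z \in (x') + I$. If the image of $z$ in $A$ had order $k < a$ in~$t'$, then by \eqref{equ:shape} the image of $g_z$ would have order $kn < an$. This is impossible, since $g_z \in J$. Hence $z \in (x', y', z', t'^{\,a}) \subseteq (x') + I$.

Second, we arrange that $v'(z) \geq a$. Suppose that $k := v'(z) < a$. By the first step, this can only happen if $r_1 < a$. After a swap if necessary, $v'(x) \leq v'(y)$. By~\eqref{equ:shape},
\[
v'(x) \leq \tfrac12 v'(g) = \tfrac12 k(n+1) \leq kn \leq \min\{v'(g_z), v'(g_t)\}.
\]
So $x$ has the least value among the four generators of~$J$, that is, $v'(x) = r_1$. Since $x \in J$, we have $x \equiv ux' \pmod I$ for some $u \in R$, and $v'(x) = r_1 < a$ forces $u$ to be a unit. Thus $z \in (x') + I = (x) + I$. Choose $\alpha \in R$ with $z + \alpha x \in I$ and apply the corresponding shear.

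Finally, assume that $v'(z) \geq a$ and, after a swap if necessary, that $v'(x) \leq v'(y)$. Then $v'(x) \geq v'(J) = r_1$. We claim that $v'(y) \geq r_2$. This is clear if $r_1 = r_2$. If $r_1 < r_2$, then $r_1 < an \leq \min\{v'(g_z), v'(g_t)\}$, so $v'(x) = v'(J) = r_1$ and
\[
v'(y) = v'(g) - r_1 \geq a(n+1) - r_1 = r_2.
\]
Since also $v'(t) \geq 1$, Lemma~\ref{lem:compare}(b) gives $v' = v$.
\end{proof}

To treat type~(3) in the same way, we complete the squares.

\begin{construction} \label{con:squares}
Let $v$ be a contraction of type~(3). Choose $\gamma \in \C^*$ with $\gamma^2 = 1 - c^2$ and put
\begin{align*}
q &:= \gamma^{-1} p_2 + \gamma p_3, & s &:= \gamma x_1 + q, & x &:= s + d,\\
h &:= z^3 + e - c^2 p_3^2, & d &:= \sqrt{-1}\,(x_2 + c x_1 + c p_3), & y &:= s - d.
\end{align*}
The equation becomes $s^2 - d^2 - q^2 + h = 0$. So $(x, y, z, t)$ are coordinates with equation
\[
xy = g(z, t) := q^2 - h, \qquad \wt h \geq 6.
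\]
Since $P$ is a $cA_2$-point, $g$ has multiplicity~$3$. Hence the monomial $z$ does not occur in~$q$, and the cubic part of $g$ is a non-zero multiple of~$z^3$. Thus $q$ is a linear combination of $t^2$, $zt$ and $t^3$ in which $t^2$ occurs. It follows that $g_z = 2qq_z - h_z$ and $g_t = 2qq_t - h_t$ have weight at least~$3$, and that
\begin{equation} \label{equ:exceptional}
v(x) = v(s) = 2, \qquad v(x - y) \geq 3, \qquad J = (s, d, g_z, g_t) \subseteq \C s + \{v \geq 3\}.
\end{equation}
\end{construction}

\begin{proposition} \label{pro:exceptional}
If $v$ and $v'$ are contractions of type \textup{(3)}, then $v'$ is obtained from $v$ by a scaling of the coordinates in Construction~\ref{con:squares}.
\end{proposition}

\begin{proof}
Use the notation of Construction~\ref{con:squares}, with primes for~$v'$. Since $x, y \in J$, applying \eqref{equ:exceptional} to $v'$ gives $\alpha, \beta \in \C$ such that
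\[
x \equiv \alpha s', \quad y \equiv \beta s' \quad \text{modulo } \{v' \geq 3\}.
\]
So $v'(x), v'(y) \geq 2$ and $v'(g) \geq 4$. If $v'(z)$ were~$1$, the cubic part of $g$ would give $v'(g) = 3$. Hence $v'(z) \geq 2$, and then $v'(t) = 1$, because $v'$ takes the value $1$ on~$\m$. Therefore $v'(q) = 2$, $v'(h) \geq 6$ and $v'(xy) = 4$. In particular, $\alpha\beta \neq 0$.

After scaling by a square root of $\beta/\alpha$, we have $\alpha = \beta$, so that $v'(d) \geq 3$. Now
\[
(s - q)(s + q) = d^2 - h
\]
has value at least~$6$. The two factors differ by~$2q$, so one of them has value at most~$2$, and the other has value at least~$4$. After scaling by $-1$ if necessary, the latter is $s - q = \gamma x_1$. So $v'(x_1) \geq 4$, and the definition of $d$ gives $v'(x_2) \geq 3$. By Lemma~\ref{lem:compare}(b), $v' = v$.
\end{proof}

\section{Counting divisorial contractions}

We first count the contractions with given weights.

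\begin{lemma} \label{lem:fixed weights}
Let $v$ be a contraction to a $cA_n$-point. The contractions with the same type and weights as $v$ are all equivalent. Up to isomorphism over~$X$, their number is
\begin{enumerate}
\item one in type \textup{(1)} with $a \leq r_1 = r_2$,
\item two in type \textup{(1)} with $a \leq r_1 < r_2$, and
\item uncountable in type \textup{(1)} with $r_1 < a$ and in types \textup{(2)} and~\textup{(3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
In types (1) and~(3), the equivalence follows from Propositions~\ref{pro:ordinary} and~\ref{pro:exceptional}. In type~(2) the equation is fixed, so any two choices of coordinates differ by an automorphism of~$R$.

(a), (b) By Proposition~\ref{pro:ordinary}(b), the contractions in question are $v$ and its swap. They take the values $r_1$ and $r_2$ on~$x$, and they coincide if $r_1 = r_2$.

(c) For a valuation $\nu$ and elements $\xi, \eta \in R$,
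\begin{equation} \label{equ:pencil}
\text{at most one $\lambda \in \C$ satisfies } \nu(\eta + \lambda \xi) > \nu(\xi),
\end{equation}
as we see by subtracting. In type~(1) with $r_1 < a$ and in type~(2), we have $v(z) > v(x)$. So the shear $v_\lambda$ of $v$ by $\lambda \in \C$ satisfies $v_\lambda(z + \lambda x) > v_\lambda(x)$. In type~(3), by~\eqref{equ:exceptional}, the scaling $v_\lambda$ of $v$ by $\lambda \in \C^*$ satisfies $v_\lambda(y - \lambda^2 x) > v_\lambda(x)$. By~\eqref{equ:pencil}, $v_\lambda$ determines $\lambda$ in the first case and $\lambda^2$ in the second.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.5]{Pae24a}}] \label{thm:main}
Let $X$ be a $\mathbb Q$-Gorenstein 3-fold with terminal singularities and let $P \in X$. Consider the divisorial contractions to $X$ with centre~$P$.
\begin{enumerate}
\item If $P$ is smooth, they form uncountably many isomorphism classes over $X$ and a countably infinite number of local analytic equivalence classes.
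\item If $P$ is a $cA_n$-point and they all have discrepancy~$1$, they form exactly $n$ isomorphism classes over $X$ and exactly $\lceil n/2 \rceil$ local analytic equivalence classes.
\item If $P$ is a $cA_n$-point and one of them has discrepancy at least~$2$, they form uncountably many isomorphism classes over $X$ and finitely many local analytic equivalence classes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:classification} and Lemma~\ref{lem:dictionary}(b), all weighted coordinates of type (0) or~(1) define a contraction.

(a) Any two systems of coordinates differ by an automorphism of~$R$, so each pair $(a, b)$ gives a single equivalence class. There are infinitely many classes because the discrepancy $a + b$ is unbounded. The $(1, 1, 2)$-blowups in the coordinates $(x, y, z + \lambda x)$, where $\lambda \in \C$, are pairwise distinct by~\eqref{equ:pencil}.

(b) Every contraction is of type~(1) with weights $(r, n + 1 - r, 1, 1)$, where $1 \leq r \leq \lceil n/2 \rceil$. Every such $r$ occurs, since a linear change of $z$ and $t$ makes $z^{n+1}$ occur in~$g$. By Lemma~\ref{lem:fixed weights}, each $r$ gives two contractions, except that $r = (n+1)/2$ gives one. The total is~$n$. By the same lemma, each $r$ gives a single equivalence class. These classes are distinct, because $r = v(J)$ by Proposition~\ref{pro:ordinary}(a) and automorphisms of $R$ preserve~$J$.

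(c) Proposition~\ref{pro:ordinary}(a) bounds $a$ in type~(1), and hence bounds $r_1 + r_2 = a(n+1)$. So only finitely many weights occur, and by Lemma~\ref{lem:fixed weights} there are finitely many equivalence classes.

Take a contraction of discrepancy at least~$2$. If it is of type~(1), keep its coordinates and replace its weights by $(1, a(n+1) - 1, a, 1)$. This gives a contraction of type~(1) with $r_1 = 1 < a$. In every type, Lemma~\ref{lem:fixed weights}(c) now gives uncountably many contractions, all with the discrepancy we started from.
\end{proof}

\end{document}
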